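\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Spectral data for HSL tori by partial fractions]{The spectral data for
Hamiltonian stationary Lagrangian tori in $\R^4$, by partial fractions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^\times}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\pk}{polynomial Killing\ }

\newtheorem{thm}{Theorem}[section]
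\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
This article gives a short, self-contained proof of a theorem of McIntosh \&
Romon: the spectral data of Hamiltonian stationary Lagrangian tori in $\R^4$,
of fixed conformal type and Maslov class, form a complex projective space in
which two hyperplanes detect branch points. We write down a unipotent matrix,
rational in the spectral parameter, whose columns are a basis of sections of
the spectral sheaf and whose residues give the Fourier coefficients of the
immersion. The classification then follows from Liouville's theorem, for line
bundles and non-invertible sheaves alike.
\end{abstract}

\maketitle

\section{Introduction.}

A Lagrangian surface in $\R^4\simeq\C^2$ is called Hamiltonian stationary (HSL)
when no compactly supported Hamiltonian deformation changes its area to first
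order. By the work of Oh \cite{Oh} this amounts to saying that its Lagrangian
angle $\beta$ is harmonic. For a torus $f:\C/\Gamma\to\R^4$ the angle is
therefore fixed, up to a constant, by the Maslov class
$\beta_0\in\Gamma^*\simeq H^1(\C/\Gamma,\Z)$. H\'elein \& Romon
\cite{HelR,HelR2} found that the remaining equations are linear, and solved
them by Fourier series. They also showed that these equations form an
integrable system, in which every torus has \pk fields.

From an algebra of such fields McIntosh \& Romon \cite{McIR} built spectral
data $(X,\lambda,\caL)$. Here $X$ is a reducible rational curve and $\lambda$
is a function of degree $5$ on it, both fixed by $(\Gamma,\beta_0)$, while
$\caL$ is a rank $1$ sheaf which depends on $f$ and need not be invertible. It
also depends on a base point $p$: we write $\caL_p$ to show this, with
$\caL=\caL_0$.

To state their main result, call $f$ \emph{based} if $f(0)=0$ and $\beta(0)=0$.
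Dilations and the group $G_0=SU(2)$ preserve these conditions. Let
$T_0\simeq S^1$ be the diagonal maximal torus of $G_0$, and let
$\caS(\Gamma,\beta_0)$ be the set of spectral data of based weakly conformal
HSL immersions of $\C/\Gamma$ with Maslov class $\beta_0$. The available
Fourier modes are the points of $\Gamma^*\setminus\{0,\beta_0\}$ on the circle
with diameter $[0,\beta_0]$. Let $N$ be their number. There are no such
immersions when $N=0$ (see lemma \ref{lem:fourier}), so we suppose $N>0$.

\begin{thm}[McIntosh \& Romon]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Two of these immersions have the same spectral data if and only if
they differ by a dilation and an element of $T_0$. Further,
$\caS(\Gamma,\beta_0)\simeq\CP^{N-1}$.
\item[(b)] Change of base point defines an action of the real Lie group
$\C/\Gamma$ on $\caS(\Gamma,\beta_0)$, with orbit maps
$p\mapsto(X,\lambda,\caL_p)$.
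\item[(c)] There are two distinct hyperplanes
$\Theta_0,\Theta_\infty\subset\caS(\Gamma,\beta_0)$ such that $p$ is a branch
point of $f$ if and only if $\caL_p\in\Theta_0\cap\Theta_\infty$.
\end{enumerate}
\end{thm}

The proof in \cite{McIR} finds a minimal \pk field by recursion and computes
the sheaf one component at a time, passing to partial desingularisations of $X$
when it is not invertible. It then encodes the sheaves by divisors,
reconstructs an immersion from each divisor, assembles the strata into a
projective space, and locates the hyperplanes using Vandermonde determinants.

Our purpose is to replace these steps by one formula. We first observe that
$f=(u,v)$ is determined by its first coordinate $u$, which ranges over the
non-zero elements of an $N$-dimensional complex vector space $W$. Next we form
a sum $\psi$ of partial fractions in $\lambda$, with one term for each Fourier
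mode of $f$ (equation \eqref{eq:psi}). This gives every \pk field, and the
matrix $\left(\begin{smallmatrix}I_4&\psi\\0&1\end{smallmatrix}\right)$ gives
every section of $\caL$. Liouville's theorem now shows that $\caL$ remembers
$u$ exactly up to scale, so that $\caS(\Gamma,\beta_0)\simeq\P W$. In this
picture $\C/\Gamma$ acts by translating functions, and the two hyperplanes are
just $u_z(0)=0$ and $u_{\bar z}(0)=0$.

The ingredients have precedents. Lemma \ref{lem:fourier} is a form of the
Fourier classification of H\'elein \& Romon, for which Leschke \& Romon
\cite{LesR} gave a quaternionic proof; we prove it here in a few lines. In the
notation of \cite{McIR} our $\psi$ is the quotient $x_\lambda/p(\lambda)$, and
their reconstruction already uses its value at $\lambda=1$ and the evolution of
$x_\lambda$ at the roots of $p(\lambda)$. The difference is that we begin with
its closed form and read the sheaf off from that. Diagonalising \pk fields by a
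gauge transformation is the Zakharov--Shabat dressing argument, which Hunter \&
McIntosh \cite{HunM} applied to HSL tori in $\CP^2$, and dressing by rational
loops of translations appears in the work of Terng \& Wang \cite{TerW} on flat
Lagrangian immersions. Handling rank $1$ sheaves as subsheaves of the rational
functions is the method of generalised divisors (see, e.g., \cite{KLSS}).
Only definitions are taken from \cite{McIR}. The appendix, which the proof does
not use, translates our description into the divisors and coordinates of that
paper.

\section{Lagrangian tori in $\R^4$.}

Write $z=x+iy$ and $\langle z,w\rangle=\Re(z\bar w)$, and let
$\Gamma^*\subset\C$ be the dual lattice of $\Gamma$. The functions
$e_\delta(z)=\exp(2\pi i\langle\delta,z\rangle)$ satisfy
\begin{equation}\label{eq:de}
\partial_z e_\delta=\pi i\bar\delta\,e_\delta,\qquad
\partial_{\bar z}e_\delta=\pi i\delta\,e_\delta.
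\end{equation}

A smooth map $f=(u,v):\C/\Gamma\to\C^2$ is weakly conformal and Lagrangian,
with Lagrangian angle $\beta$, when the matrix with columns $f_x,f_y$ is
everywhere a non-negative multiple of a unitary matrix of determinant
$e^{i\beta}$. This says that $(u_y,v_y)=e^{i\beta}(-\bar v_x,\bar u_x)$, or
equivalently
\begin{equation}\label{eq:hsl}
\partial_z\bar v=-ie^{-i\beta}\,\partial_z u,\qquad
\partial_{\bar z}\bar v=ie^{-i\beta}\,\partial_{\bar z}u.
\end{equation}
As in \cite{HelR,McIR}, a non-constant map of this kind is a weakly conformal
HSL immersion when $e^{i\beta}:\C/\Gamma\to S^1$ is a smooth harmonic map. Its
branch points are the zeroes of $df$. A harmonic $1$-form on $\C/\Gamma$ is
constant, so if $\beta(0)=0$ then $\beta=2\pi\langle\beta_0,z\rangle$, where
$\beta_0\in\Gamma^*$ is the Maslov class.

Fix $\beta_0$, and with it $\beta$. The immersions of theorem \ref{thm:main}
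form the set $\caH$ of non-constant solutions of \eqref{eq:hsl} on $\C/\Gamma$
with $f(0)=0$. The dilations and $T_0$ combine into the action of $\Ct$ on
$\caH$ given by
\[
c\cdot(u,v)=(cu,\bar cv).
\]
Define
\[
\Delta=\{\delta\in\Gamma^*\setminus\{0,\beta_0\}:
\langle\delta,\delta-\beta_0\rangle=0\}=\{\delta_1,\ldots,\delta_N\},
\]
and let $W\simeq\C^N$ be the space of functions
\begin{equation}\label{eq:u}
u=\sum_{j=1}^N a_j(e_{\delta_j}-1),\qquad a_j\in\C.
\end{equation}

\begin{lem}\label{lem:fourier}
The map $(u,v)\mapsto u$ is a $\Ct$-equivariant bijection from $\caH$ to
$W\setminus\{0\}$. The second coordinate $v$ also lies in $W$.
\end{lem}

\begin{proof}
Expand $u=\sum a_\delta e_\delta$ and $\bar v=\sum b_\delta e_{\delta-\beta_0}$,
with $\delta\in\Gamma^*$. By \eqref{eq:de} the equations \eqref{eq:hsl} become
\[
(\bar\delta-\bar\beta_0)b_\delta=-i\bar\delta a_\delta,\qquad
(\delta-\beta_0)b_\delta=i\delta a_\delta.
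\]
If $\delta a_\delta\neq0$ these can be solved for $b_\delta$ exactly when
$\delta\neq\beta_0$ and $\mu_\delta=i\delta/(\delta-\beta_0)$ is real, that is,
when $\delta\in\Delta$. The solution is then $b_\delta=\mu_\delta a_\delta$.
Hence every solution of \eqref{eq:hsl} with $u(0)=0$ has $u\in W$, and for
every $u$ of the form \eqref{eq:u} we obtain a solution by taking
\begin{equation}\label{eq:v}
v=\sum_{j=1}^N\mu_{\delta_j}\bar a_j(e_{\beta_0-\delta_j}-1).
\end{equation}
This is the only one with $v(0)=0$, since \eqref{eq:hsl} determines $dv$. It
lies in $W$ because $\Delta$ is invariant under $\delta\mapsto\beta_0-\delta$.
Finally, $(u,v)$ is constant precisely when $u=0$.
\end{proof}

Since $N>0$ we have $\beta_0\neq0$, and we may write
\[
\delta_j=\tfrac12(1-s_j)\beta_0,\qquad P(\lambda)=\prod_{j=1}^N(\lambda-s_j).
\]
The $s_j$ are distinct points of the unit circle, different from $\pm1$. The
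symmetry $\delta\mapsto\beta_0-\delta$ acts on them by $s\mapsto-s$, so $N$ is
even.

\section{Polynomial Killing fields.}

We use the coordinates on $\R^4\otimes\C\simeq\C^4$ in which $f$ is the column
vector $F=(u,v,\bar u,\bar v)^t$. The complex structure of $\R^4$ becomes
$J=\diag(i,i,-i,-i)$. For $\lambda\in\Ct$ set
\[
\beta_\lambda=\pi(\lambda^{-1}\bar\beta_0z+\lambda\beta_0\bar z).
\]
Then $\beta_1=\beta$ and
$\frac12(\beta-\beta_{s_j})=2\pi\langle\delta_j,z\rangle$. Since $u,v\in W$ it
follows that
\begin{equation}\label{eq:F}
F=\sum_{j=1}^N\bigl(e^{J(\beta-\beta_{s_j})/2}-I_4\bigr)F_j
\end{equation}
for unique constant vectors $F_j\in\C^4$. The first entry of $F_j$ is $a_j$.

The extended Maurer-Cartan form of $f$, in the untwisted form of
\cite[\S3]{McIR}, is the $5\times5$ matrix of $1$-forms on $\C$
\[
\alpha_\lambda=
\begin{pmatrix}\frac12J\,d\beta_\lambda&\omega_\lambda\\0&0\end{pmatrix},
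\qquad
\omega_\lambda=e^{-J\beta/2}(F_z\,dz+\lambda F_{\bar z}\,d\bar z).
\]
A \emph{\pk field} is a solution of $d\xi=[\xi,\alpha_\lambda]$ which is a
Laurent polynomial in $\lambda$, with coefficients smooth in $z\in\C$, and has
the shape
\begin{equation}\label{eq:shape}
\xi=\begin{pmatrix}Y&\eta\\0&0\end{pmatrix}+qI_5,\qquad [Y,J]=0.
\end{equation}
In terms of the connexion $\nabla=d+\frac12J\,d\beta_\lambda$ the equation
reads
\begin{equation}\label{eq:pkf}
dY=0,\qquad dq=0,\qquad\nabla\eta=Y\omega_\lambda.
\end{equation}
All its solutions come from the $\C^4$-valued function
\begin{equation}\label{eq:psi}
\psi(\lambda,z)=\sum_{j=1}^N\frac{(1-s_j)\lambda}{\lambda-s_j}\,
e^{-J\beta_{s_j}(z)/2}F_j .
\end{equation}

\begin{lem}\label{lem:pkf}
A Laurent polynomial of the shape \eqref{eq:shape} is a \pk field if and only
if $Y$ and $q$ are independent of $z$ and $\eta=Y\psi$.
\end{lem}

\begin{proof}
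First we show that $\nabla\psi=\omega_\lambda$. From
\[
\frac{\lambda}{\lambda-s}\,(d\beta_\lambda-d\beta_s)
=\pi(-s^{-1}\bar\beta_0\,dz+\lambda\beta_0\,d\bar z)
\]
we obtain
\[
\nabla\psi=\frac{\pi}{2}\sum_{j=1}^N(1-s_j)
(-s_j^{-1}\bar\beta_0\,dz+\lambda\beta_0\,d\bar z)\,Je^{-J\beta_{s_j}/2}F_j.
\]
Like $\omega_\lambda$, this has the form $A\,dz+\lambda B\,d\bar z$ with $A,B$
independent of $\lambda$, so it suffices to compare the two at $\lambda=1$.
There $e^{J\beta/2}\psi-F$ is constant by \eqref{eq:F}, and therefore
\[
\nabla\psi=e^{-J\beta/2}d(e^{J\beta/2}\psi)=e^{-J\beta/2}dF=\omega_1.
\]

Now, given $dY=0$, the last equation in \eqref{eq:pkf} is equivalent to
$\nabla\phi=0$ for the Laurent polynomial $\phi=P(\lambda)(\eta-Y\psi)$. This
holds only for $\phi=0$: if $\phi$ has lowest term $\phi_m\lambda^m$, with
$\phi_m\not\equiv0$, then the coefficient of $\lambda^{m-1}$ in $\nabla\phi$ is
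$\frac{\pi}{2}\bar\beta_0J\phi_m\,dz\not\equiv0$.
\end{proof}

\section{The spectral data.}

\subsection{The spectral curve.}
Let $\caB=\C[\lambda,\lambda^{-1}]$ and let $R_1,\ldots,R_4$ be the projections
of $\C^4$ onto its coordinate axes. Since $P\psi$ is a polynomial in $\lambda$,
lemma \ref{lem:pkf} provides a unique \pk field $\xi_k$ with $Y=PR_k$ and
$q=0$. Let $\caA$ be the unital $\caB$-algebra generated by
$\xi_1,\ldots,\xi_4$. The spectral curve $X$ of \cite[\S4.1, \S5.2]{McIR} is
$\Spec(\caA)$, completed by smooth points over $\lambda=0,\infty$.

To identify it, set
\[
\Psi=\begin{pmatrix}I_4&\psi\\0&1\end{pmatrix},\qquad\text{so that}\qquad
\xi_k=\begin{pmatrix}PR_k&PR_k\psi\\0&0\end{pmatrix}
=\Psi^{-1}\begin{pmatrix}PR_k&0\\0&0\end{pmatrix}\Psi.
\]
Conjugation by $\Psi$ therefore carries $\caA$ onto
\begin{equation}\label{eq:A}
\{\diag(q_1,\ldots,q_5):q_k\in\caB,\ q_1(s_j)=\cdots=q_5(s_j)\
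\text{for all $j$}\}.
\end{equation}
Thus $X$ consists of five copies $C_1,\ldots,C_5$ of the Riemann sphere
$\hat\C$, each with coordinate $\lambda$, with the five copies of each $s_j$
glued to one point. This curve, with its labelled components, is the same for
every $f\in\caH$. Its ring of rational functions is $\C(\lambda)^5$.

\subsection{Sheaves over the spectral curve.}
Evaluating \pk fields at $z=p$ makes the space $\caB^5$ of column vectors into
an $\caA$-module, and so defines a sheaf over $\Spec(\caA)$. The sheaf
$\caL_p=\caL_p(f)$ is its extension to $X$ whose stalks at the added points are
generated by the constant vectors. The spectral data of $f$ is
$(X,\lambda,\caL_0(f))$, the sheaf being taken up to isomorphism of
$\caO_X$-modules.

Multiplication by $\Psi_p=\Psi|_{z=p}$ identifies this module with
$\Psi_p\caB^5\subset\C(\lambda)^5$, on which \eqref{eq:A} acts componentwise.
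So $\caL_p$ becomes a subsheaf of the rational functions on $X$, of rank $1$ on
each component. Its stalk at an added point of $C_k$ is generated by the
entries in the $k$-th row of $\Psi_p$. These are regular there and include $1$,
so this stalk is the local ring itself. As both $\Psi_p$ and $\Psi_p^{-1}$ are
regular at $\lambda=0,\infty$, we conclude that
\begin{equation}\label{eq:sections}
H^0(\lambda^{-1}(U),\caL_p)=\Psi_p\,\caO(U)^5
\end{equation}
for every non-empty Zariski open $U\subseteq\hat\C$. By Liouville's theorem
$\caO(\hat\C)=\C$, so the columns of $\Psi_p$ are a basis for the global
sections.

\begin{prop}\label{prop:iso}
Let $f,\tilde f\in\caH$. Then $\caL_0(f)\simeq\caL_0(\tilde f)$ if and only if
$\tilde f=c\cdot f$ for some $c\in\Ct$.
\end{prop}

\begin{proof}
A tilde will mark the objects belonging to $\tilde f$, and $\psi_k$ will denote
the $k$-th entry of $\psi(\lambda,0)$. At the generic point of $C_k$ an
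isomorphism $\caL_0(f)\to\caL_0(\tilde f)$ is multiplication by some non-zero
$g_k\in\C(\lambda)$, so it acts on all sections as $g=\diag(g_1,\ldots,g_5)$.
It takes global sections to global sections, and therefore the matrix
\[
\tilde\Psi_0^{-1}g\,\Psi_0=
\begin{pmatrix}
g_1&&&g_1\psi_1-g_5\tilde\psi_1\\
&\ddots&&\vdots\\
&&g_4&g_4\psi_4-g_5\tilde\psi_4\\
&&&g_5
\end{pmatrix}
\]
is constant. In particular each $g_k$ is constant. By \eqref{eq:psi} the top
right entry has residue $s_j(1-s_j)(g_1a_j-g_5\tilde a_j)$ at $s_j$, and this
must vanish. Hence $\tilde u=cu$ for $c=g_1/g_5$, and $\tilde f=c\cdot f$ by
lemma \ref{lem:fourier}.

Conversely, if $\tilde f=c\cdot f$ then $g\Psi_0=\tilde\Psi_0g$ for the
constant matrix $g=\diag(c,\bar c,\bar c,c,1)$. By \eqref{eq:sections}
multiplication by $g$ is the required isomorphism.
\end{proof}

\section{The moduli space of spectral data.}

\begin{proof}[Proof of theorem \ref{thm:main}]
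(a) The first assertion is proposition \ref{prop:iso}. Combined with lemma
\ref{lem:fourier} it gives the bijection
\begin{equation}\label{eq:coords}
\caS(\Gamma,\beta_0)\simeq\caH/\Ct\simeq\P W\simeq\CP^{N-1};\qquad
(X,\lambda,\caL_0(f))\mapsto[a_1,\ldots,a_N].
\end{equation}

(b) For $p\in\C$ the map $f$ rebased at $p$ is
\[
f^p(z)=e^{-i\beta(p)/2}\bigl(f(z+p)-f(p)\bigr).
\]
Since $\beta$ is linear, $f^p$ satisfies \eqref{eq:hsl}, so lies in $\caH$, and
its extended Maurer-Cartan form is the pullback of $\alpha_\lambda$ by
$z\mapsto z+p$. The same is then true of its fields $\xi_k$, whence
$\caL_p(f)=\caL_0(f^p)$. The first coordinate of $f^p$ is a non-zero multiple
of $\sum_je_{\delta_j}(p)a_j(e_{\delta_j}-1)$. So $(X,\lambda,\caL_p(f))$
belongs to $\caS(\Gamma,\beta_0)$ and has coordinates
\begin{equation}\label{eq:flow}
[e_{\delta_1}(p)a_1,\ldots,e_{\delta_N}(p)a_N].
\end{equation}
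Each $e_{\delta_j}$ is a character of $\C/\Gamma$, so this is a smooth action
of $\C/\Gamma$ by projective transformations.

(c) Define
\begin{equation}\label{eq:theta}
\Theta_0=\Bigl\{\sum_{j=1}^N\bar\delta_ja_j=0\Bigr\},\qquad
\Theta_\infty=\Bigl\{\sum_{j=1}^N\delta_ja_j=0\Bigr\}.
\end{equation}
These hyperplanes are distinct, because the ratios
$\delta_j/\bar\delta_j=-s_j\beta_0/\bar\beta_0$ take $N\geq2$ different values.
By \eqref{eq:hsl}, $df$ vanishes at $p$ if and only if $du$ does, and by
\eqref{eq:de}
\[
u_z(p)=\pi i\sum_{j=1}^N\bar\delta_j\,e_{\delta_j}(p)a_j,\qquad
u_{\bar z}(p)=\pi i\sum_{j=1}^N\delta_j\,e_{\delta_j}(p)a_j.
\]
Both vanish precisely when the point \eqref{eq:flow} lies on
$\Theta_0\cap\Theta_\infty$.
\end{proof}

\begin{rem}
The description of the $G_0$-orbits in \cite[\S5.3]{McIR} can also be read off.
The map $u\mapsto v$ of \eqref{eq:v} is conjugate-linear on $W$, and has square
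$-1$ because $(u,v)\mapsto(v,-u)$ belongs to $G_0$. It makes $W$ a quaternionic
vector space. The $G_0$-orbit of $[u]$ is the projective line through $[u]$ and
$[v]$, so the orbits are the fibres of $\CP^{N-1}\to\HP^{N/2-1}$.
\end{rem}

\appendix

\section{The description by divisors.}

Here we match our formulae with the explicit ones of \cite{McIR}, which are
phrased in terms of the polynomials $\chi_k=P\psi_k$ (up to a common constant
factor).

Suppose first that no $a_j$ vanishes. By \eqref{eq:v} each $\psi_k$ then has a
simple pole at every $s_j$. Equation \eqref{eq:sections} says that
$h\in\C(\lambda)^5$ is a local section of $\caL_0$ when $h_5$ and all
$h_k-\psi_kh_5$ are regular. At a smooth point of $X$ this means that $h$ is
regular. At $s_j$ it means that $h_5$ and all $h_k/\psi_k$ are regular with a
common value, so the global section $(\psi_1,\ldots,\psi_4,1)$ generates the
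stalk. Hence $\caL_0\simeq\caO_X(D_1+\cdots+D_4)$, where $D_k$ is the degree
$N$ divisor of zeroes of $\psi_k$ on $C_k$. It consists of the zeroes of
$\chi_k$, together with $\infty$ when the degree of $\chi_k$ drops. This is the
line bundle of \cite[\S4.2]{McIR}.

In general, detach $C_k$ ($k\leq4$) from the other components at each $s_j$
where $\psi_k$ is regular. By lemma \ref{lem:pkf} the result is the curve of
the algebra of all \pk fields with diagonal $Y$, which is called $X_f$ in
\cite{McIR}. The argument just given shows that \eqref{eq:sections} defines the
line bundle $\caO_{X_f}(D_1+\cdots+D_4)$, with $D_k$ again the divisor of
zeroes of $\psi_k$, and $\caL_0$ is its direct image. That paper also uses an
intermediate curve, in which only the points $s_j$ with $F_j=0$ are pulled
apart. Both curves depend only on the $\Ct$-orbit of $f$, and the proof of
proposition \ref{prop:iso} applies on them unchanged. So recording the sheaf on
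either curve leads to the same set $\caS(\Gamma,\beta_0)$.

Finally, the frequencies and homogeneous coordinates of \cite[\S5.2]{McIR} are
\[
\gamma_j=\tfrac12s_j\beta_0=\tfrac12\beta_0-\delta_j,\qquad
t_j=\frac{\chi_1(s_j)}{s_j}=(1-s_j)P'(s_j)\,a_j.
\]
The $t_j$ differ from the $a_j$ by fixed non-zero factors, so
\eqref{eq:coords} gives the same projective structure. The action
\eqref{eq:flow} becomes $[t_j]\mapsto[e_{-\gamma_j}(p)t_j]$, and since
$(1-s_j)/s_j=-(1-\bar s_j)$ the hyperplanes \eqref{eq:theta} become
\[
\Theta_0=\Bigl\{\sum_{j=1}^N\frac{t_j}{s_jP'(s_j)}=0\Bigr\},\qquad
\Theta_\infty=\Bigl\{\sum_{j=1}^N\frac{t_j}{P'(s_j)}=0\Bigr\}.
\]
These are the two translates of the $\theta$-divisor found by McIntosh \&
Romon.

\end{document}
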